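\documentclass[number,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}
\title{Asymptotics of Tur\'an densities of $r$-graphs on $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $H_k^r$ for the $r$-uniform hypergraph that has $r+1$ vertices and $k$ edges. Its Tur\'an density satisfies $\pi(H_k^r)\le\frac{k-2}{r}$. Pikhurko, Yang and Zhu showed that this bound is asymptotically tight when $k/\log r\to\infty$, and reached about one half of it for large fixed $k$. We prove that $\pi(H_k^r)=(1+o(1))\,k/r$ as $k\to\infty$, uniformly in $r$. For $r\ge k^6$, we obtain $\pi(H_k^r)=(k-O(k^{2/5}\log^2k))/r$. We also prove that $1-\pi(H_k^r)=(1+o(1))(r-k)/r$ as $r-k\to\infty$, and we raise the known lower bound on $\liminf_{r\to\infty} r\,\pi(H_k^r)$ for every fixed $k\ge5$.
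\end{abstract}

\begin{keyword}
Tur\'an density \sep daisy \sep Hermitian curve
\MSC[2020]{05C35, 05C65, 05D40}
\end{keyword}
\end{frontmatter}

\section{Introduction}

For an $r$-uniform hypergraph ($r$-graph) $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the maximum size of an $n$-vertex $r$-graph that contains no copy of $H$. By averaging, the ratio $\ex(n,H)/\binom nr$ does not increase with $n$. Its limit $\pi(H)$ is the \emph{Tur\'an density} of $H$.

We study the $r$-graph $H_k^r$ with $r+1$ vertices and $k$ edges, where $3\le k\le r+1$. The standard upper bound (see \cite[Corollary 3.9]{MT}) is
\begin{equation}\label{eq:upper}
  \pi(H_k^r)\:\le\:\frac{k-2}{r}\,.
\end{equation}
Equality holds for $H_3^2$ by Mantel's theorem, and for $H_3^4$ by a theorem of Gunderson and Semeraro \cite{GS}. Frankl and F\"uredi \cite{FF} showed that $\pi(H_3^3)\ge\frac27$.

Sidorenko \cite{Sid} proved that $\pi(H_k^r)\ge(C_k-o(1))\,r^{-1-1/(k-2)}$ for fixed $k$. For $k=3$, he obtained the lower bounds $r^{-2}$ and $(1.7215-o(1))\,r^{-2}$. Clemen \cite{Cle} gained a factor of order $\sqrt{\log r}$, and Yang and Zhu \cite{YZ} showed that $\pi(H_3^r)=r^{-1+o(1)}$.

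The strongest general bounds so far are due to Pikhurko, Yang and Zhu \cite{PYZ}. For fixed $k$ and $h=\lfloor(k-1)/2\rfloor$, their Theorem 1.1 gives
\begin{equation}\label{eq:PYZ1}
  \liminf_{r\to\infty} r\,\pi(H_k^r)\:\ge\: c_h:=\max_{\nu>0}\,\nu e^{-\nu}\sum_{j=0}^{h-1}\frac{\nu^j}{j!}\,.
\end{equation}
(They report that Pickhardt found the order of magnitude independently.) Here $c_1=1/e$ and $c_h\le h$, so for large $k$ a factor of about $2$ separates \eqref{eq:PYZ1} from \eqref{eq:upper}. By analyzing Sidorenko's circular construction, they also proved \cite[Theorem 1.2]{PYZ} that for all $3\le k\le r+1$ and $s=\min\{k-2,\,r-k+2\}$,
\begin{equation}\label{eq:PYZ2}
  r\,\pi(H_k^r)\:\ge\: k-2-4\sqrt{s\log\frac{er}{s}}-4\log\frac{er}{s}\,.
\end{equation}
This determines $\pi(H_k^r)$ asymptotically when $k/\log r\to\infty$. At the other end of the range, Pikhurko \cite{Pik} proved that $1-\pi(H_{r+1}^r)=O(1/r)$; the best known constant is in \cite{GKPW}.

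Our main result (Theorem~\ref{th:main}) removes the factor of $2$:
\[
  \pi(H_k^r)\:\ge\:\frac{k-O(k^{2/5}\log^2k)}{r}\qquad\text{for all } r\ge k^6 .
\]
The error in the numerator does not depend on $r$. It is also of smaller order than $\sqrt k$, the typical fluctuation of the number of edges on $r+1$ vertices in a random $r$-graph of this density. Theorem~\ref{th:cover} is a similar estimate for $k$ close to $r$. Together with \eqref{eq:PYZ2}, these results give
\[
  0\:\le\: k-2-r\,\pi(H_k^r)\:=\:O\big(\sqrt{s\log(es)}\,\big)
\]
for all $3\le k\le r+1$ (Corollary~\ref{th:all}). Thus $\pi(H_k^r)\sim k/r$ whenever $k\to\infty$, and $1-\pi(H_k^r)\sim(r-k)/r$ whenever $r-k\to\infty$.

For every fixed $k\ge5$, Theorem~\ref{th:small} gives an explicit constant larger than that in \eqref{eq:PYZ1}. For instance, when $k=5$, it replaces $0.8399\ldots$ with $1.23$. We have neither proved nor disproved that $r\,\pi(H_k^r)\to k-2$ for each fixed $k$, and we do not improve the constant $1/e$ for $k=3,4$.

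The plan is as follows. In Section~\ref{sec:small}, we describe the linear-algebraic setting of \cite{PYZ} and treat small $k$. In Section~\ref{sec:color}, we use Hermitian curves to build a coloring that is very evenly balanced on most sets of a given size. In Section~\ref{sec:main}, we combine many copies of this coloring, repair the exceptional sets, and prove the main theorem. Section~\ref{sec:cover} deals with $k$ close to $r$.

\section{Lower bound on Tur\'an density for small $k$}\label{sec:small}

Logarithms are natural, and all implied constants are absolute. We write $B-x$ for $B\setminus\{x\}$. A family of sets is \emph{$t$-sparse} if every set $B$ has at most $t$ elements $x$ for which $B-x$ is in the family. So an $r$-graph is $H_k^r$-free exactly when it is $(k-1)$-sparse.

Put $a_h(j)=1$ for $j<h$, $\,a_h(j)=\pi(H_{h+1}^j)$ for $j\ge h\ge2$, and $a_1(j)=0$ for $j\ge1$. By taking an extremal $j$-graph for each $j$ and permuting the vertices at random, we see that
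\begin{equation}\label{eq:random}
\parbox{0.85\textwidth}{every finite set carries a random $h$-sparse family that contains each $j$-element subset with probability at least $a_h(j)$.}
\end{equation}

Ellis, Ivan and Leader \cite{EIL} introduced linear algebra over finite fields into problems of this kind. The following setting comes from \cite[Section 3]{PYZ}. Fix a prime power $q$, integers $\ell\ge2$ and $c\ge1$, and a finite set $V$ with $|V|>\ell$. Give each $v\in V$ an independent uniformly random vector
\[
  y_v=(u_v,w_v)\in\FF_q^{\ell-1}\times\FF_q^{c}.
\]
For $X\subseteq V$, let $\Lambda(X)$ be the space of all $\lambda\in\FF_q^V$ that vanish outside $X$ and satisfy $\sum_v\lambda_vu_v=0$. Its dimension is at least $|X|-\ell+1$. Put $w(\lambda)=\sum_v\lambda_vw_v$.

Suppose $|A|=\ell$ and $\dim\Lambda(A)=1$. Let $Z(A)$ be the set of $v\in A$ at which a generator of $\Lambda(A)$ vanishes. We call such a set $A$ \emph{regular} if, for every $v\in V\setminus A$, the vectors $y_x$ with $x\in A\cup\{v\}$ are linearly independent. In this case $P(A):=w(\Lambda(A))$ is a point of the projective space $\PG(c-1,q)$.

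Suppose $|B|=\ell+1$ and $\dim\Lambda(B)=2$. Then $B$ splits into the set $B_0=\{x:\Lambda(B-x)=\Lambda(B)\}$ and the $q+1$ \emph{classes} $B_K=\{x:\Lambda(B-x)=K\}$, where $K$ runs over the one-dimensional subspaces of $\Lambda(B)$. We call such a set $B$ \emph{proper} if the vectors $y_x$ with $x\in B$ are independent, that is, if $w$ is injective on $\Lambda(B)$.

\begin{lemma}\label{th:classes}
Let $B\subseteq V$ and $|B|=\ell+1$.
\begin{enumerate}
\item[(i)] If $\dim\Lambda(B)=2$ and $x\in B_K$, then $Z(B-x)=(B_K\cup B_0)-x$.
\item[(ii)] If some $B-x$ is regular, then $B$ is proper. If $B$ is proper, then the $q+1$ points $w(K)$ are distinct and form a line.
\item[(iii)] $\PP[\dim\Lambda(B)\ne2]\le q^{-2}$. Given that $\dim\Lambda(B)=2$, choose $K$ uniformly at random. Then for every set $S$ of integers,
\begin{align*}
 \PP[\,|B_0|\in S\,]&\le2\,\PP[\,\Bin(\ell+1,q^{-2})\in S\,],\\
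 \PP[\,|B_K|\in S\,]&\le2\,\PP[\,\Bin(\ell+1,(q-1)q^{-2})\in S\,].
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
A generator of $K$ vanishes at $v\in B$ if and only if $K\subseteq\Lambda(B-v)$, which gives (i). Adding one element raises $\dim\Lambda$ by at most one, so (ii) follows from the definitions.

If $\dim\Lambda(B)\neq2$, the $\ell-1$ rows of the matrix $(u_x)_{x\in B}$ are dependent. This has probability at most $q^{\ell-1}q^{-\ell-1}$. Otherwise, by symmetry, $\Lambda(B)$ is a uniformly random two-dimensional subspace of $\FF_q^B$. It is therefore distributed as the row space of a uniform $2\times(\ell+1)$ matrix conditioned on having rank $2$, an event of probability at least $\frac12$. The zero columns of this matrix form $B_0$, and two nonzero columns are in the same class if and only if they are proportional. This proves (iii).
\end{proof}

By (i), the set $B-x$ carries information about the class of the missing element $x$. The construction in \cite{PYZ} uses this to discard all large classes. It is better to keep a sparse part of each class.

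\begin{theorem}\label{th:small}
Let $k\ge3$, $h=\lfloor(k-1)/2\rfloor$, and $\nu>0$. Then
\[
  \liminf_{r\to\infty} r\,\pi(H_k^r)\:\ge\:\nu e^{-\nu}\sum_{j=0}^{\infty}\frac{\nu^j}{j!}\,a_h(j)\,.
\]
\end{theorem}

\begin{proof}[\bf Proof]
Take $\ell=r$, $c=4$, $|V|=n=\lceil r^{5/2}\rceil$, and a prime $q=(1+o(1))\,r/\nu$. Let $\mathcal O\subseteq\PG(3,q)$ be a set of $q^2+1$ points with no three collinear \cite{Bose}. Let $\mathcal E$ be the $h$-sparse family from \eqref{eq:random}, independent of the vectors. The edges of our $r$-graph are the regular sets $A$ with $P(A)\in\mathcal O$ and $Z(A)\in\mathcal E$.

Let $B$ be an $(r+1)$-set that contains an edge. By Lemma~\ref{th:classes}(ii), the elements $x$ for which $B-x$ is an edge lie in at most two classes. By (i), each class has at most $h$ of them. Hence the $r$-graph is $H_k^r$-free.

Fix an $r$-set $A$. With probability $1-o(1)$ we have $\dim\Lambda(A)=1$. This subspace is then uniform, so $|Z(A)|$ tends to the Poisson distribution with mean $\nu$. Given the vectors $u_x$, $x\in A$, the subspace $w(\Lambda(A))$ is a point of $\mathcal O$ with probability $(q-1)(q^2+1)q^{-4}\sim\nu/r$. In that case the vectors $y_x$, $x\in A$, are independent, and their span has codimension $3$. So $A$ is regular with conditional probability $(1-q^{-3})^{n-r}=1-o(1)$. By Fatou's lemma, the claimed bound holds for $r\,\ex(n,H_k^r)/\binom nr$.

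Every two vertices of $H_k^r$ lie in a common edge, so blow-ups remain $H_k^r$-free and $\pi(H_k^r)\ge r!\,n^{-r}\ex(n,H_k^r)$, as in \cite{Sid}. Finally, $r!\,n^{-r}\binom nr\to1$.
\end{proof}

For $h=1$, this is \eqref{eq:PYZ1}. For $h\ge2$, all $a_h(j)$ are positive, so the bound with the best $\nu$ exceeds $c_h$. For example, $h=\nu=2$ gives
\[
  \liminf_{r\to\infty} r\,\pi(H_5^r)\:\ge\:2e^{-2}\Big(1+2+2\cdot\tfrac12+\tfrac43\cdot\tfrac27+\tfrac23\cdot\tfrac14\Big)\:>\:1.23\,.
\]
The case $h=1$ and the bound $\pi(H_3^j)\ge j^{-2}$ provide a constant $0<c_0\le1$ such that
\begin{equation}\label{eq:c0}
  a_2(j)\:\ge\: c_0/j\qquad\text{for all } j\ge1 .
\end{equation}

\section{Construction of balanced colorings}\label{sec:color}

We now replace $\mathcal O$ with a pencil of Hermitian curves.

\begin{lemma}\label{th:plane}
For every prime $p$, there is a coloring $\chi:\PG(2,p^2)\to\ZZ_p$ in which each line has at most $p+2$ points of each color.
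\end{lemma}

\begin{proof}[\bf Proof]
Give the affine point $(x,y)$ the color $x^{p+1}+y^p+y\in\FF_p$. On the line $y=ax+b$ this is a polynomial of degree $p+1$ in $x$, and on the line $x=a$ it has degree $p$ in $y$. So an affine line has at most $p+1$ points of each color. Distribute the $p^2+1$ points at infinity among the colors as evenly as possible.
\end{proof}

If every regular set $A$ gets the color $\chi(P(A))$, then a given color is used by at most $p+2$ classes of $B$. The sizes of these classes are random, and their sum fluctuates by about its square root. By Lemma~\ref{th:classes}(i), however, each class can be thinned to almost the same expected size. Only a small fraction of its members must be recolored, and this causes a much smaller fluctuation.

\begin{theorem}\label{th:color}
There is a constant $C_1$ with the following property. Let $p$ be a sufficiently large prime, and let
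\[
  \Delta=p^{2/3}\log^2p,\qquad \tfrac14p^{8/3}\le\ell+1\le p^{8/3},\qquad \ell<|V|\le3p^{11/3}.
\]
Then there is a random $\ZZ_p$-coloring of the $\ell$-subsets of $V$ such that for each $(\ell+1)$-set $B$, with probability at least $1-p^{-30}$, no color occurs more than $(\ell+1)/p+C_1\Delta$ times among the sets $B-x$.
\end{theorem}

\begin{proof}[\bf Proof]
Put $q=p^2$, $c=3$, and
\[
  \mu=\frac{\ell+1}{q},\qquad L=\mu-\sqrt\mu\,\log p,\qquad \eta=\frac{3\log p}{\sqrt\mu}\,.
\]
Then $L\le p^{2/3}$ and $\eta\le6p^{-1/3}\log p$. Choose the vectors of Section~\ref{sec:small} independently in each of $\lceil\log p\rceil$ rounds. To color an $\ell$-set $A$, find the first round in which it is regular. With probability $\min\{1,L/(|Z(A)|+1)\}$, give $A$ the color $\chi(P(A))$, where $Z$ and $P$ refer to that round. Otherwise, and also when there is no such round, give $A$ a uniformly random color. These choices are independent for different $A$.

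Fix $B$. Call a round \emph{active} if $B$ is proper in it. By Lemma~\ref{th:classes}(ii), no set $B-x$ is regular in any other round. Given $\Lambda(B)$, the restriction of $w$ to it is a uniform linear map, so a round is inactive with probability at most $q^{-2}+(q+1)q^{-3}\le 3q^{-2}$.

For an active round $j$, let $N_j$ be the set of $v\notin B$ for which $y_v$ lies in the span of $\{y_x:x\in B\}$. This span is a hyperplane, so $|N_j|$ is binomial with mean at most $3p^{5/3}$. By Lemma~\ref{th:classes}(iii) and the Chernoff and union bounds, the following holds except with probability $\exp(-\Omega(\log^2p))$: some round is active, and in every active round $j$,
\begin{equation}\label{eq:typical}
  |N_j|\le4p^{5/3},\quad |B_0|\le\log p,\quad L\le|B_K|+|B_0|\le(1+\eta)L\ \text{ for all }K.
\end{equation}
(For $B_0$, use $\PP[\Bin(\ell+1,q^{-2})\ge i]\le p^{-4i/3}$.)

Condition on the vectors of the elements of $B$ in all rounds and on the sets $N_j$, and assume that these properties hold. In an active round, the coordinates of the vectors $y_v$, $v\in N_j$, in the basis $\{y_x:x\in B\}$ are independent and uniform. For $x\notin B_0$, the set $B-x$ is regular exactly when all their $x$-coordinates are nonzero. This has probability
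\[
  \alpha_j=(1-1/q)^{|N_j|}\:\ge\:1-4p^{-1/3}.
\]
Different elements $x$ use different coordinates, so the colors of the sets $B-x$ are now independent.

Fix a color $\gamma$ and an active round $j$, and put $b=|B_0|$. For $x\in B_K$, the probability that $B-x$ gets the color $\gamma$ if it is colored according to round $j$ is
\[
  \rho_{x,j}=\theta_K\,\mathbf 1[\chi(w(K))=\gamma]+\frac{1-\theta_K}{p}\,,
  \qquad\text{where }\ \theta_K=\frac{L}{|B_K|+b}\in[1-\eta,1].
\]
The number $|B_K|\theta_K=L-b\,\theta_K$ lies between $L-b$ and $L-b+b\eta$. Hence, by Lemma~\ref{th:plane},
\begin{align}
  \sum_{x\in B\setminus B_0}\rho_{x,j}
  &\:\le\:(p+2)(L-b+b\eta)+\frac{\ell+1-(q+1)(L-b)}{p}\notag\\
  &\:\le\:\frac{\ell+1}{p}+2L+(p+2)b\eta\:=\:\frac{\ell+1}{p}+O(\Delta).\label{eq:mean}
\end{align}

Let $B^*$ consist of the elements of $B$ that avoid $B_0$ in all active rounds. Then $|B\setminus B^*|=O(\log^2p)$. Let $X$ be the number of $x\in B^*$ for which $B-x$ has the color $\gamma$, and let $\rho_x$ be the probability of this event for a given $x$. It is a convex combination of the numbers $\rho_{x,j}$ and $1/p$, with weights that depend only on the $\alpha_j$ and not on $x$. So \eqref{eq:mean} gives $\mathbf E X\le(\ell+1)/p+O(\Delta)$.

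We next bound the variance. The first active round $j_0$ has weight $\alpha_{j_0}$, so by \eqref{eq:mean},
\[
  \sum_{x\in B^*}|\rho_x-\rho_{x,j_0}|\:\le\:(1-\alpha_{j_0})\,O(p^{5/3})\:=\:O(p^{4/3}).
\]
In round $j_0$, the classes with $\chi(w(K))=\gamma$ contain $O(p^{5/3})$ elements, and each of them has $1-\rho_{x,j_0}\le\eta$. All other $x\in B^*$ have $\rho_{x,j_0}\le\eta/p$. Since $\rho(1-\rho)$ is $1$-Lipschitz on $[0,1]$,
\[
  \operatorname{Var}X=\sum_{x\in B^*}\rho_x(1-\rho_x)=O(p^{4/3}+\eta\,p^{5/3})=O(p^{4/3}\log p).
\]
By Bernstein's inequality, $\PP[X>\mathbf EX+\Delta]\le\exp(-\Omega(\log^3p))$. A union bound over the $p$ colors finishes the proof.
\end{proof}

\section{Construction of $H_k^r$-free $r$-graphs}\label{sec:main}

We split the vertex set into many parts and use the coloring of Theorem~\ref{th:color} in each of them. One checksum locates the part that has lost an element, and another adds up the colors of the parts. Checksums of this kind appear in \cite{GrS,Sid}, and Yang and Zhu \cite{YZ} combined them with colorings of the parts. Our parts have size bounded in terms of $k$. Hence, when $r$ is large, almost every $r$-set has many parts in which the coloring fails. We handle these parts with an extra checksum whose range is only linear in their number.

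\begin{lemma}\label{th:swap}
For every prime power $q$ and every $m$, there is a random map $\Psi$ from the subsets of $[m]$ to a set of size $3(q+1)$ with the following property. For any $R\subseteq I\subseteq[m]$, with probability at least $1-(|I|+2)/q$,
\begin{equation}\label{eq:swap}
  \Psi(R\,\triangle\,\{i,j\})\ne\Psi(R)\qquad\text{for all distinct } i,j\in I .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
For each $a\in[m]$, choose independent uniform vectors $z_0,z_1,\ldots,z_m\in\FF_q^a$, to be used for the sets $R$ of size $a$. If $(z_i)_{i\in R}$ is a basis, write $z_0=\sum_{i\in R}\lambda_iz_i$ and put $\psi(R)=\sum_{i\in R}\lambda_i$. Otherwise, and for $R=\emptyset$, put $\psi(R)=\infty$. Define $\Psi(R)=(|R|\bmod3,\ \psi(R))$. The first coordinate settles \eqref{eq:swap} unless exactly one of $i,j$ lies in $R$. In particular, we may assume $R\ne\emptyset$.

With probability at least $1-2/q$, the vectors $(z_i)_{i\in R}$ form a basis. Let $\xi$ be the linear form that equals $1$ on each of them. Given the basis, with probability at least $1-|I|/q$, we have $\lambda_j\ne0$ for all $j\in R$ and $\xi(z_i)\ne1$ for all $i\in I\setminus R$.

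Assume this, and let $R'=(R-j)\cup\{i\}$, where $j\in R$ and $i\in I\setminus R$. If $\psi(R')=\infty$, we are done. Otherwise, write $z_0=\sum_{l\in R'}\lambda'_lz_l$. Here $\lambda'_i\neq0$, because $\lambda_j\ne0$. Applying $\xi$ gives $\psi(R)=\psi(R')+\lambda_i'(\xi(z_i)-1)\ne\psi(R')$.
\end{proof}

Let $\varphi$ be a $\ZZ_p$-coloring of all subsets of $[n]$, and let $t\ge1$. Call $Y\subseteq[n]$ \emph{bad} if some color occurs more than $t$ times among the sets $Y-x$. Call $Y$ \emph{unsafe} if $|Y\triangle Y'|\le3$ for some bad $Y'$. The \emph{sections} of a set $X\subseteq[m]\times[n]$ are the sets $X_i=\{x:(i,x)\in X\}$, $i\in[m]$.

\begin{lemma}\label{th:repair}
Let $0<\delta\le\frac12$ and $1\le N\le\delta^3m/(100n)$. There is a random partial coloring of the subsets of $[m]\times[n]$, with at most $(1+3\delta)mp$ colors, in which every color class is $t$-sparse and each set with at most $N$ unsafe sections is colored with probability at least $1-\delta$.
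\end{lemma}

\begin{proof}[\bf Proof]
Call a subset of $[n]$ \emph{dirty} if it equals $Y-x$ for a bad $Y$ and some $x\in Y$. Call it \emph{marked} if it has odd size and differs from a dirty set in at most one element. Call a pair $\{Y,Y-x\}$ \emph{special} if its odd member is marked. Every pair with a dirty member is special. Marked sets and members of special pairs are unsafe.

Choose a power of two $q$ with $3N/\delta\le q<6N/\delta$, and an integer $d$ with $\delta m/2<2^d\le\delta m$. Let $E_1$ and $E_2$ be vector spaces over $\FF_2$ with $|E_1|=4q$ and $n\le|E_2|<2n$. Then $W=E_1\oplus E_2$ has fewer than $48nN/\delta<\delta2^d$ elements, and we regard it as a subspace of $\FF_2^d$. Let $\Psi$ be the map of Lemma~\ref{th:swap}, with its values embedded in $E_1$. Embed $[n]$ in $E_2$, and let $\sigma(Y)\in E_2$ be the sum of the elements of $Y$. Put $g=\lceil m/(2^d-|W|)\rceil$, and choose distinct pairs
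\[
  (e_i,b_i)\in(\FF_2^d\setminus W)\times\ZZ_g,\qquad i\in[m].
\]

For $X\subseteq[m]\times[n]$, let $R(X)$ and $I(X)$ be the sets of indices of its marked and unsafe sections, respectively. We color $X$ if and only if \eqref{eq:swap} holds for $R=R(X)$ and $I=I(X)$. When $|I(X)|\le N$, this has probability at least $1-(N+2)/q\ge1-\delta$. The color is $(h_1(X),h_2(X),h_3(X))\in\FF_2^d\times\ZZ_g\times\ZZ_p$, where the following functions are defined for all $X$:
\begin{gather*}
  h_1(X)=\sum_{i:\ |X_i|\text{ odd},\ i\notin R(X)}e_i\;+\sum_{i:\ X_i\text{ dirty}}\sigma(X_i)\;+\;\Psi(R(X)),\\
  h_2(X)=\sum_i b_i|X_i|,\qquad h_3(X)=\sum_i\varphi(X_i).
\end{gather*}
The number of colors is $2^dgp\le\big(\frac{m}{1-\delta}+\delta m\big)p\le(1+3\delta)mp$.

Fix $B\subseteq[m]\times[n]$, and let $A=B-(i,x)$. If the pair $\{B_i,A_i\}$ is not special, then neither member is dirty or marked, so $h_1(B)-h_1(A)=e_i\notin W$. If it is special, then the first sum in $h_1$ is the same for $A$ and $B$. In this case $h_1(B)-h_1(A)\in W$ and $R(A)=R(B)\triangle\{i\}$.

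Suppose that $A$ and $A'=B-(j,y)$ receive the same color, and $i\ne j$. By the above, the pairs $\{B_i,A_i\}$ and $\{B_j,A'_j\}$ are both special or both not special. In the latter case, $h_1$ and $h_2$ give $(e_i,b_i)=(e_j,b_j)$, which is false. In the former case, $h_1(A)=h_1(A')$ and $E_1\cap E_2=\{0\}$ give $\Psi(R(A))=\Psi(R(A'))$. But $R(A')=R(A)\triangle\{i,j\}$ and $i,j\in I(A)$, contrary to \eqref{eq:swap}.

So all sets $B-(i,x)$ of a given color have the same $i$. By $h_3$, they also have the same value of $\varphi(B_i-x)$. If $B_i$ is not bad, there are at most $t$ of them. If $B_i$ is bad, then all sets $B_i-x$ are dirty, and $h_1(B-(i,x))-\sigma(B_i-x)$ does not depend on $x$. As the values $\sigma(B_i-x)$ are distinct, there is at most one such set.
\end{proof}

Lemma~\ref{th:repair} will be applied with $mn$ proportional to $r$. An ordinary blow-up would then lose almost all of the density, because a random $r$-set meets many of the blown-up vertices twice. The next lemma allows such repetitions. It records them by the branching points of a binary tree, as in the Erd\H{o}s--Hajnal stepping-up construction.

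\begin{lemma}\label{th:twins}
Let $U$ be a finite set and $V=U\times\{0,1\}^D$. For $A\subseteq V$, let $\bar A$ be its projection to $U$. Suppose that some subsets of $U$ are colored with $M$ colors, and every color class is $t$-sparse. Let $N'\ge1$, and let $\mathcal A$ be the family of $r$-sets $A\subseteq V$ such that $\bar A$ is colored and $|\bar A|\ge r-N'$. Then for every integer $f\ge1$, there is a $(t+4f)$-sparse $r$-graph on $V$ with at least
\[
  \big(1-e^{-c_0Mf/N'}\big)\,|\mathcal A|/M
\]
edges.
\end{lemma}

\begin{proof}[\bf Proof]
A \emph{node} is a pair $(u,\omega)$, where $u\in U$ and $\omega$ is a binary word of length less than $D$. Let $T(A)$ be the set of nodes $(u,\omega)$ such that both $\omega0$ and $\omega1$ are prefixes of words $z$ with $(u,z)\in A$. A binary tree with $j$ leaves has $j-1$ branching points, so $|T(A)|=|A|-|\bar A|$.

Let $x=(u,z)\in B\subseteq V$. If no other element of $B$ projects to $u$, then $\overline{B-x}=\bar B-u$ and $T(B-x)=T(B)$. Otherwise, $\overline{B-x}=\bar B$ and $T(B-x)=T(B)-(u,\omega)$, where $\omega$ is the longest prefix that $z$ shares with another element of $B$ over $u$. A node arises in this way from at most two elements $x$, one for each of $\omega0$ and $\omega1$.

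By \eqref{eq:random} and \eqref{eq:c0}, there is a random $2$-sparse family of sets of nodes that contains each set of size at most $N'$ with probability at least $c_0/N'$. Take $M$ groups of $f$ copies of this family, all independent. Color a set of nodes by the first group in which it appears, if there is one. The color classes are $2f$-sparse. For some outcome, $T(A)$ is colored for at least $(1-e^{-c_0Mf/N'})|\mathcal A|$ sets $A\in\mathcal A$.

Identify both sets of colors with $\ZZ_M$. For each of these $A$, add the colors of $\bar A$ and $T(A)$, and keep as edges the sets with the most frequent sum. Fix an $(r+1)$-set $B$, and consider the elements $x$ for which $B-x$ is an edge. For those with $T(B-x)=T(B)$, the sets $\bar B-u$ are distinct and have the same color, so there are at most $t$ of them. For the others, the sets $T(B)-(u,\omega)$ have the same color, so there are at most $2\cdot2f$ of them.
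\end{proof}

\begin{theorem}\label{th:main}
There is a constant $C$ such that for all $k\ge3$ and $r\ge k^6$,
\[
  \pi(H_k^r)\:\ge\:\frac{k-Ck^{2/5}\log^2k}{r}\,.
\]
\end{theorem}

\begin{proof}[\bf Proof]
By increasing $C$, we may assume that $k$ is large. Choose a prime $p$ with $k^{3/5}\le p\le2k^{3/5}$. With $\Delta$ and $C_1$ from Theorem~\ref{th:color}, put
\begin{gather*}
  f=\lceil\Delta\rceil,\qquad t=k-1-4f,\qquad \ell+1=\lfloor p(t-C_1\Delta)\rfloor,\qquad n=\lceil p^{11/3}\rceil,\\
  m=\Big\lceil\frac{r}{\ell-p\Delta}\Big\rceil,\qquad \delta=\frac1p,\qquad N=\Big\lfloor\frac{\delta^3m}{100n}\Big\rfloor,\qquad M=\lfloor(1+3\delta)mp\rfloor .
\end{gather*}
Then $\frac14p^{8/3}\le\ell+1\le p^{8/3}$. Also $m\ge r/(pk)=\Omega(p^{22/3})$, so $N\ge mp^{-7}\ge1$.

Apply Theorem~\ref{th:color} to $[n]$ together with $\ell$ auxiliary vertices. For $Y\subseteq[n]$ with $|Y|\le\ell$, let $\varphi(Y)$ be the color of the union of $Y$ and the first $\ell-|Y|$ auxiliary vertices. For larger $Y$, put $\varphi(Y)=0$. Each subset of $[n]$ of size at most $\ell+1$ is then bad with probability at most $p^{-30}$. Given $\varphi$, color the subsets of $U=[m]\times[n]$ by Lemma~\ref{th:repair}. We use a palette of $M$ colors, some of which may be unused.

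Let $A$ be a uniformly random $r$-subset of $V=U\times\{0,1\}^D$, independent of the colorings. The number of its elements with a given first coordinate $i\in[m]$ is hypergeometric with mean $r/m\le\ell-p\Delta$. By the Chernoff bound, it exceeds $\ell-2$ with probability at most $p^{-30}$. Hence the $i$th section of $\bar A$ is unsafe with probability at most
\[
  p^{-30}+(n+1)^3p^{-30}\:\le\: p^{-18}.
\]
By Markov's inequality, $\bar A$ has more than $N$ unsafe sections with probability at most $p^{-11}$. Thus $\bar A$ is colored with probability $1-O(1/p)$.

Now reveal the elements of $A$ one at a time. Each repeats an earlier projection with conditional probability at most $r/(mn)\le\ell/n\le1/p$. So $|\bar A|\ge r-N'$ for $N'=2r/p$, except with probability at most $e^{-r/(3p)}$. We may therefore fix the colorings so that, in the notation of Lemma~\ref{th:twins}, $|\mathcal A|\ge(1-O(1/p))\binom{|V|}{r}$.

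As $M\ge mp\ge r/k$, we have $Mf/N'\ge p\Delta/(2k)\ge\frac12\log^2p$. Since $t+4f=k-1$, Lemma~\ref{th:twins} gives an $H_k^r$-free $r$-graph on $V$ of density at least $(1-O(1/p))/M$. None of these estimates depends on $D$. Letting $D\to\infty$, we obtain
\[
  r\,\pi(H_k^r)\:\ge\:\big(1-O(1/p)\big)\,\frac{\ell-p\Delta}{p}\:=\:k-O(\Delta),
\]
and $\Delta=O(k^{2/5}\log^2k)$.
\end{proof}

\section{Complementary construction}\label{sec:cover}

For $r>s\ge1$, put $\tau_s(r)=1-\pi(H_{r+2-s}^r)$. Call an $r$-graph \emph{$s$-covering} if every $r+1$ vertices span at least $s$ edges. These are the complements of the $H^r_{r+2-s}$-free $r$-graphs, and \eqref{eq:upper} says that $\tau_s(r)\ge s/r$. We first build a hypergraph that meets the covering condition on most sets.

\begin{lemma}\label{th:almost}
Let $s$ be sufficiently large, $L=s+s^{1/4}\log^2s$, and $n\ge\ell+1\ge s^6/2$. There is a random $\ell$-graph $F$ on $[n]$ in which each $\ell$-set is an edge with probability at most $(L+1)/(\ell+1)$, and each $(\ell+1)$-set spans fewer than $s$ edges with probability $O(s^{-10})$.
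\end{lemma}

\begin{proof}[\bf Proof]
For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}. So there is a prime $q\ge s^5/4$ with
\[
  s+2\sqrt s\,\log s\:\le\:(\ell+1)/q\:\le\: s+3\sqrt s\,\log s .
\]
Use the vectors of Section~\ref{sec:small} with $c=1$. Each $\ell$-set $A$ with $\dim\Lambda(A)=1$ and $w(\Lambda(A))=0$ becomes an edge with probability $\min\{1,L/(|Z(A)|+1)\}$, independently of the others. There are no other edges.

A fixed nonzero $\lambda\in\FF_q^A$ satisfies $\sum_x\lambda_xy_x=0$ with probability $q^{-\ell}$, and a one-dimensional space has $q-1$ generators. Hence
\[
  \PP[A\in F]\:\le\:\frac{1}{q-1}\,\mathbf E\,\frac{L}{\Bin(\ell,1/q)+1}\:\le\:\frac{qL}{(q-1)(\ell+1)}\:\le\:\frac{L+1}{\ell+1}\,.
\]

Let $|B|=\ell+1$. Except with probability at most $2q^{-2}=O(s^{-10})$, we have $\dim\Lambda(B)=2$ and $w$ is not zero on $\Lambda(B)$. Its kernel $K$ is then a uniformly random one-dimensional subspace of $\Lambda(B)$. By Lemma~\ref{th:classes}(iii), $|B_0|\ge3$ has probability at most $2((\ell+1)/q^2)^3=O(s^{-12})$. By the same lemma and the Chernoff bound,
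\[
  s+\sqrt s\,\log s\:\le\:|B_K|\:\le\: s+4\sqrt s\,\log s
\]
except with probability $\exp(-\Omega(\log^2s))$.

Outside these events, the number of $x\in B_K$ with $B-x\in F$ is binomial with parameters $|B_K|$ and $L/(|B_K|+|B_0|)$. Its mean is at least $L-2$, and its variance is at most $|B_K|+2-L=O(\sqrt s\,\log s)$. By Bernstein's inequality, it is less than $s$ with probability $\exp(-\Omega(\log^3s))$.
\end{proof}

The remaining sets are covered by the recursion on initial segments due to Pikhurko \cite{Pik}.

\begin{theorem}\label{th:cover}
There is a constant $C$ such that for all $s\ge1$ and $r>s^6$,
\[
  \frac sr\:\le\:1-\pi(H^r_{r+2-s})\:\le\:\frac{s+Cs^{1/4}\log^2(es)}{r}\,.
\]
\end{theorem}

\begin{proof}[\bf Proof]
First let $s\ge s_0$, where $s_0$ is a large constant. We prove by induction on $r>s$ that $\tau_s(r)\le s^6/r$, and that $\tau_s(r)\le(L+4)/r$ when $r>s^6$. There is nothing to prove for $r\le s^6$.

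Let $r>s^6$, and put $r'=\lceil r/s\rceil$ and $\ell=r-r'-1$. Then $s<r'<r$ and $\ell+1\ge(1-2/s)r$. For $n>r$, take $F$ from Lemma~\ref{th:almost}. Independently, take a random $s$-covering $r'$-graph $F'$ on $[n]$ in which each $r'$-set is an edge with probability at most $\tau_s(r')$. It exists by \eqref{eq:random}. Let $G$ consist of the $r$-sets $A\subseteq[n]$ that satisfy one of two conditions:
\begin{enumerate}
\item[(a)] the first $\ell$ elements of $A$ form an edge of $F$;
\item[(b)] the first $\ell+1$ elements of $A$ span fewer than $s$ edges of $F$, and the last $r'$ elements form an edge of $F'$.
\end{enumerate}

Split an $(r+1)$-set $B$ into the set $B'$ of its first $\ell+1$ elements and the set $B''$ of its last $r'+1$ elements. If $B'$ spans at least $s$ edges of $F$, then at least $s$ sets $B-x$ with $x\in B'$ satisfy (a). Otherwise, at least $s$ sets $B-x$ with $x\in B''$ satisfy (b). So $G$ is $s$-covering. Taking its expected density and letting $n\to\infty$, we get
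\[
  \tau_s(r)\:\le\:\frac{L+1}{(1-2/s)\,r}+O(s^{-10})\,\frac{s^6}{r'}\:\le\:\frac{L+4}{r}\:\le\:\frac{s^6}{r}\,.
\]
This completes the induction.

For $s<s_0$, we have $\tau_s(r)\le\tau_{s_0}(r)\le s_0^6/r$ when $r>s_0$, and $\tau_s(r)\le1$ otherwise. These cases are absorbed into $C$.
\end{proof}

\begin{corollary}\label{th:all}
There is a constant $C$ such that for all $3\le k\le r+1$ and $s=\min\{k-2,\,r-k+2\}$,
\[
  \frac{k-2-C\sqrt{s\log(es)}}{r}\:\le\:\pi(H_k^r)\:\le\:\frac{k-2}{r}\,.
\]
In particular, $\pi(H_k^r)=(1+o(1))\,k/r$ as $k\to\infty$, and $1-\pi(H_k^r)=(1+o(1))(r-k)/r$ as $r-k\to\infty$, with no further restriction on $k$ and $r$.
\end{corollary}

\begin{proof}[\bf Proof]
The upper bound is \eqref{eq:upper}. If $r\ge(s+2)^6$, apply Theorem~\ref{th:main} when $s=k-2$, and Theorem~\ref{th:cover} when $s=r-k+2$. If $r<(s+2)^6$, then $\log(er/s)=O(\log(es))$, and \eqref{eq:PYZ2} applies.
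\end{proof}

\end{document}
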